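\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{paragraf}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Sharp bounds in Gotzmann's persistence theorem for modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range in which Gotzmann's persistence theorem holds for modules with constant Hilbert polynomial over an arbitrary ring. For modules with finite support and relations of bounded degree, the admissible rank is quadratic in the degree where flatness is tested. We also prove persistence below the Gotzmann number for arbitrary Hilbert polynomials, and we give an application to the Quot scheme of points.
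\end{abstract}

\maketitle

\section*{Introduction}

Our first result gives the optimal persistence theorem for finite modules.

\begin{thmx}\label{thm:a}
Let $A$ be a ring, $S=A[x_0,\dots,x_r]$ and $M=S^p$. Let $N\subseteq M$ be a graded submodule generated in degrees at most $d$, where $d\ge1$, and put $Q=M/N$. Suppose that $Q_t$ and $Q_{t+1}$ are locally free of rank $n$ for some $t\ge d$, and that one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $n\le t+1$;
\item every fiber $Q\otimes_Ak(\mathfrak p)$ has finite support in $\PP^r$, and
\[
n\le \ell_d(t-d+2),\qquad\text{where}\quad \ell_d(w)=d\sum_{j=1}^{w}\Bigl\lceil\frac jd\Bigr\rceil .
\]
\end{enumerate}
Then $Q_u$ is locally free of rank $n$ for all $u\ge t$. For every pair $t\ge d$, both bounds on $n$ are optimal, already for modules on $\PP^2$.
\end{thmx}

Under the hypothesis $n\le t$, this is the main theorem of S\ae d\'en St\aa hl \cite{Sae14}. That theorem extends results of Gotzmann \cite{Got78} for ideals and of Gasharov \cite{Gas97} for modules over a field. Part (i) shows that without further assumptions the range can be enlarged by exactly one. Finite support is necessary for the conclusion, and part (ii) shows that the range is much larger once it is known. The bound is $2d$ for $t=d\ge2$, and it is $d(t-d+2)$ for all $t\le2d-2$. For fixed $d$ it grows like $t^2/2$, so flatness can be tested in degree about $\sqrt{2n}$ instead of $n$. The equality of Fitting ideals in \cite[Theorem~3.5]{Sae14} extends to the same range; see Theorem~\ref{thm:fitting}.

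We next consider arbitrary Hilbert polynomials. Over a field, the Hilbert polynomial of a quotient of $M$ has a unique expression
\[
P(u)=q\binom{u+r}{r}+\sum_{i=1}^{g}\binom{u-i+\lambda_i}{\lambda_i-1},
\qquad q\ge0,\quad r\ge\lambda_1\ge\dots\ge\lambda_g\ge1;
\]
see \cite{Del15} or \cite[Section~2]{SSS26}. Dellaca extended Gotzmann's regularity and persistence theorems to this setting \cite{Del16,Del15}. His results apply from the rank-adjusted Gotzmann number $g$ onwards. We write $g=e+m$, where $e$ is the number of parts $\lambda_i\ge2$ and $m$ is the number of parts equal to $1$. For a curve of degree $\delta$ and arithmetic genus $\gamma$, one has $e=\delta$ and $m=\binom{\delta-1}{2}-\gamma$.

\begin{thmx}\label{thm:b}
Let $Q$ and $d$ be as in Theorem~\ref{thm:a}, with $r\ge2$. Suppose that $Q_t$ and $Q_{t+1}$ are locally free of ranks $P(t)$ and $P(t+1)$ for some $t\ge d$, and that one of the following holds:
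\begin{enumerate}[\upshape(i)]
\item $m\ge3$ and $t\ge g-1$;
\item the Hilbert polynomial of every fiber is eventually bounded above by $P$ plus a constant, and $m<(d-e)(t-d+2)$.
\end{enumerate}
Then $Q_u$ is locally free of rank $P(u)$ for all $u\ge t$, and the fibers of $Q$ are $(t-1)$-regular.
\end{thmx}

For $t=d$, part (ii) replaces the Gotzmann number $e+m$ by any integer larger than $e+m/2$. If $N$ is generated in degrees at most $e+\sqrt m$, then a degree close to $e+2\sqrt m$ suffices.

The bound in (i) is optimal for every $P$ with $m\ge3$, and (i) can fail for each $m\le2$. In the range $t-d+2\le d-e$, the bound on $m$ in (ii) is within one of optimal for every $P$, and it is optimal for every $P$ with $\lambda_e=2$, in particular for all curves. Outside this range we do not determine the optimal bound for nonconstant $P$.

Skjelnes \cite{Skj14} described the Quot scheme of $n$ points inside a Grassmannian of degree $d\ge n$ by Fitting ideals, and it is shown in \cite{Sae14} that one of these ideals suffices. The same ideal is useful in half that degree.

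\begin{thmx}\label{thm:c}
Let $A$ be noetherian and let $1\le n\le2d$. Let $\Gr$ be the Grassmannian of rank $n$ quotients of $M_d$, and let $\mathcal E$ be the quotient of $M\otimes_A\fO_{\Gr}$ by the graded submodule that the universal subbundle generates. Let $U\subseteq\Gr$ be the open set over which $\mathcal E$ has finite support. Then
\[
U\cap V\bigl(\Fitt_{n-1}(\mathcal E_{d+1})\bigr)
\]
is isomorphic to the open subscheme of $\Quot^n(\fO^{\oplus p}_{\PP^r_A})$ consisting of the quotients whose kernel $\mathcal K$ has $\mathcal K(d)$ globally generated on the fibers.
\end{thmx}

Equations in degrees below the Gotzmann number were previously obtained on open sets defined by an initial ideal or by a bound on the regularity; see \cite{She07,BBR11,ABRS15}. We impose no condition of that kind.

The proofs have three steps. First, we pass to a quotient on which the kernel of a general linear form is under control. This uses the semistability of representations of a Kronecker quiver, as in \cite{Kin94}, and it works in every characteristic. Second, we prove a sharp lower bound for the length of an Artinian module in terms of the degrees of its relations and of its socle. For ideals, the estimate $d(t-d+2)$ is of the Cayley--Bacharach type discussed in \cite{EGH96}. The use of maximal growth to find a base locus is standard; see \cite{BGM94,CM14}. Third, we obtain flatness from commuting multiplication operators, as in the theory of border bases \cite{ABM09}. At the extremal rank this needs a characteristic-free variant of the argument on commutators of rank one in \cite[Chapter~2]{Nak99}.

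\section{Growth of Hilbert functions}\label{sec:growth}

\begin{paragraf}
By a \emph{module} we mean a graded quotient $Q=M/N$ of some $M=S^p$. It has \emph{relations in degrees at most $d$} if $N$ is generated in those degrees. We put $Q^{[j]}=M/SN_{\le j}$. If $B$ is a quotient of a module $\widehat B$ with relations in degrees at most $d$, then $B^{[j]}$ is a quotient of $\widehat B$ for every $j\ge d$.

In Sections~\ref{sec:growth}--\ref{sec:length}, the base ring is an infinite field $k$. We write $h_Q(j)=\dim_kQ_j$, $\Delta h(j)=h(j)-h(j-1)$ and $a_+=\max\{a,0\}$. A module is \emph{$(t-1)$-regular} if $\Tor_i^S(Q,k)_u=0$ whenever $u\ge t+i$.
\end{paragraf}

\begin{paragraf}
For $q\ge0$ and a partition $\lambda$ with $g$ parts, all at most $r$, put
\[
H_{q,\lambda}(j)=q\binom{j+r}{r}+\sum_{i=1}^{\min\{g,j+1\}}\binom{j-i+\lambda_i}{\lambda_i-1}
\qquad(j\ge0),
\]
and $H_{q,\lambda}(-1)=0$. The $i$th summand counts the monomials of degree $j-i+1$ in $\lambda_i$ variables. Exponents in a partition denote repeated parts. When $q=0$, the condition $\lambda_1\le r$ can always be arranged by adding variables that act as zero.
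\end{paragraf}

Let $r,j\ge1$ and write $h_Q(j)=q'\binom{j+r}{r}+a$ with $0\le a<\binom{j+r}{r}$. The theorems of Macaulay and Green \cite{Gre89} hold for modules, by \cite{Hul95,Par96} and \cite[Theorem~3.18]{Gre15}. They state that, for a general linear form $x$,
\[
h_Q(j+1)\le q'\binom{j+1+r}{r}+a^{\langle j\rangle},
\qquad
h_{Q/xQ}(j)\le q'\binom{j+r-1}{r-1}+a_{\langle j\rangle}.
\]
Here $a^{\langle j\rangle}$ and $a_{\langle j\rangle}$ are obtained from the $j$th Macaulay representation $a=\sum\binom{a_i}{i}$ by replacing each term with $\binom{a_i+1}{i+1}$ and $\binom{a_i-1}{i}$, respectively. We use these theorems in the following form.

\begin{theorem}\label{thm:mg}
Let $Q$ be a module, $H=H_{q,\lambda}$ and $j\ge0$, and let $x$ be a general linear form.
\begin{enumerate}[\upshape(a)]
\item If $j\ge g$ and $h_Q(j)\le H(j)$, then $h_Q(j+1)\le H(j+1)$ and $h_{Q/xQ}(j)\le\Delta H(j)$.
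\item If $h_Q(j)<H(j)$, then $h_Q(j+1)<H(j+1)$. If moreover no part of $\lambda$ equals $1$, then $h_{Q/xQ}(j)<\Delta H(j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cases $j=0$ and $r=0$ are clear. For $j\ge g$, the sum defining $H(j)$ is the representation above. Both bounds are nondecreasing in $h_Q(j)$, so (a) follows.

For (b), we construct a function $H'$ of the same type with at most $j$ parts. If $g>j$, keep only the first $j$ parts. If $1\le g\le j$, replace $\lambda_g$ by $j-g+1$ parts equal to $\lambda_g-1$, omitting zeros. If $g=0$, use $q-1$ and the partition $(r^j)$. Then $H'(j)=H(j)-1$ and $H'(j+1)<H(j+1)$. If no part of $\lambda$ equals $1$, then also $H'(j-1)=H(j-1)$. Now apply (a) to $H'$.
\end{proof}

The next two statements are a form of the Bayer--Stillman criterion \cite{BS87} and the known persistence theorem over a field \cite{Gas97,Del15}. We include proofs because we need the regularity assertions.

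\begin{lemma}\label{lem:bs}
Let $Q$ have relations in degrees at most $t$, where $t\ge1$. Let $x$ be a nonzero linear form that is injective on $Q_t$, and suppose that $Q/xQ$ is $(t-1)$-regular over $\bar S=S/(x)$. Then $x$ is injective on $Q_u$ for all $u\ge t$, and $Q$ is $(t-1)$-regular.
\end{lemma}

\begin{proof}
Put $K=(0:_Qx)$. The change of rings spectral sequence gives exact sequences
\[
\Tor^{\bar S}_{i+1}(Q/xQ,k)_u\to\Tor^{\bar S}_{i-1}(K,k)_{u-1}\to\Tor^S_i(Q,k)_u\to\Tor^{\bar S}_i(Q/xQ,k)_u .
\]
For $i=1$, they show that $K$ has no minimal generator of degree larger than $t$. Since $K_t=0$, we get $K_{\ge t}=0$. The second term is a subquotient of $\bigwedge^{i-1}\bar S_1\otimes K_{u-i}$, so it vanishes for $u\ge t+i$.
\end{proof}

\begin{corollary}\label{cor:gotz}
Let $t\ge\max\{g,1\}$, and let $Q$ have relations in degrees at most $t$. If $h_Q$ agrees with $H=H_{q,\lambda}$ in degrees $t$ and $t+1$, then it does so in all degrees $u\ge t$, and $Q$ is $(t-1)$-regular.
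\end{corollary}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. In degrees at least $g$, the function $\Delta H$ agrees with a function of the same type in one variable fewer, with at most $g$ parts. For general $x$, Theorem~\ref{thm:mg}(a) gives $h_{Q/xQ}\le\Delta H$ in degrees $t$ and $t+1$. On the other hand, $h_{Q/xQ}(t+1)\ge\Delta h_Q(t+1)=\Delta H(t+1)$. So equality holds in degree $t+1$, and $x$ is injective on $Q_t$. By Theorem~\ref{thm:mg}(b), equality also holds in degree $t$. Apply the induction hypothesis and Lemma~\ref{lem:bs}.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $r\ge1$ and $G=H_{q,\mu}$, where $\mu$ has $e$ parts, and let $d>e$. Let $B$ be a quotient of a module $\widehat B$ that has relations in degrees at most $d$ and satisfies $h_{\widehat B}\le G$ in large degrees. Put $b=h_B-G$. If $b(u)\ge s\ge1$ for some $u\ge d-1$, then
\[
b(j)\ge\min\{(j-e+1)_+,\ s+u-j,\ s+u-d+1\}\qquad(0\le j\le u).
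\]
\end{lemma}

\begin{proof}
Appending $a$ ones to $\mu$ gives the function $G_a(j)=G(j)+\min\{a,(j-e+1)_+\}$. By Theorem~\ref{thm:mg}(b), the inequality $h_B(j+1)\ge G_a(j+1)$ implies $h_B(j)\ge G_a(j)$. By descending induction on $j$, it therefore suffices to prove the following: if $j\ge d-1$, $1\le a\le j-e$ and $b(j+1)\ge a$, then $b(j)>a$.

Otherwise $b(j)=a$, and Theorem~\ref{thm:mg}(a) gives
\[
h_{B^{[j]}}(j+1)\le G_a(j+1)\le h_B(j+1).
\]
Thus equality holds and $B^{[j]}=B^{[j+1]}$, which is a quotient of $\widehat B$. By Corollary~\ref{cor:gotz}, its Hilbert function is eventually $G+a$. This contradicts the assumption on $\widehat B$.
\end{proof}

\section{Kernels of general linear forms}

A general linear form need not have maximal rank on a module. The following result finds a quotient on which its kernel is small.

\begin{proposition}\label{prop:stable}
Let $Q$ be a module and $t\ge0$, and let $\gamma$ be an integer with $\Delta h_Q(t+1)\ge\gamma$. There is a quotient $Q'$ of $Q$ such that, for a general linear form $x$, the module $B=Q'/xQ'$ and the integer $c=h_B(t+1)-\gamma$ have the following properties.
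\begin{enumerate}[\upshape(a)]
\item We have $c\ge0$. If $c=0$, then $x$ is injective on $Q_t$, and $Q/xQ$ agrees with $B$ in degrees $t$ and $t+1$.
\item For $1\le i\le t+1$ and $j=t+1-i$, we have
\[
\Delta h_{Q'}(j)\ge h_B(j)-(c-i)_+ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a subspace $V$ of a graded component of a module, put $\sigma(V)=\dim S_1V-\dim V$. Choose $V_0\subseteq Q_t$ with $\sigma(V_0)$ minimal, taking $V_0=0$ if the minimum is zero. Divide $Q$ by $SV_0$, and then by all elements of degree $j<t$ that are killed by $S_{t-j}$. Call the result $Q'$. Then $\sigma\ge0$ on the subspaces of $Q'_t$, and no nonzero homogeneous element of $Q'$ of degree less than $t$ is killed by $S_1$.

We claim that $\sigma\ge0$ on the subspaces of $Q'_j$ for all $j\le t$. Suppose that this holds in degree $j+1\le t$, and let $V\subseteq Q'_j$ be a minimal subspace with $\sigma(V)<0$. Choose a linear form $y$ with $yV\ne0$, and let $V'$ be its kernel on $V$. Then $\sigma(V')\ge0$ by minimality, and $y$ kills $S_1V'$. Hence
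\[
\dim S_1(yV)\le\dim S_1V-\dim S_1V'<\dim V-\dim V'=\dim yV.
\]
This contradicts the assumption in degree $j+1$, and the claim follows.

Fix $j<t$, and call $V\subseteq Q'_j$ \emph{tight} if $\sigma(V)=0$. Since
\[
\sigma(V+V')+\sigma(V\cap V')\le\sigma(V)+\sigma(V'),
\]
a sum of tight subspaces is tight. Choose a maximal chain $0=T_0\subsetneq\dots\subsetneq T_s$ of tight subspaces. Then $T_s$ contains every tight subspace. As $S_1T_a\ne S_1T_{a-1}$, a general $x$ satisfies $xT_a\not\subseteq S_1T_{a-1}$ for all $a\ge1$.

Let $K=(0:_{Q'}x)$ and $\kappa(j)=\dim K_j$. Suppose that $K_j$ is nonzero and tight, and let $a$ be minimal with $K_j\subseteq T_a$. By maximality of the chain, $T_a=T_{a-1}+K_j$. Thus $xT_a\subseteq S_1T_{a-1}$, a contradiction. So either $K_j=0$ or $\kappa(j)<\dim S_1K_j\le\kappa(j+1)$. It follows that
\begin{equation}\label{eq:kappa}
\kappa(t-i)\le(\kappa(t)-i)_+\qquad(i\ge0).
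\end{equation}

Finally, $\Delta h_{Q'}(j)=h_B(j)-\kappa(j-1)$ for all $j$. For $j=t+1$ this gives
\[
c=\bigl(\Delta h_Q(t+1)-\gamma\bigr)+\bigl(-\sigma(V_0)\bigr)+\kappa(t),
\]
a sum of three nonnegative terms. If $c=0$, then $V_0=0$ and $\kappa(t)=0$, which proves (a). Part (b) follows from \eqref{eq:kappa} and $\kappa(t)\le c$.
\end{proof}

\section{Modules of finite length}\label{sec:length}

We call a module \emph{$d$-Artinian} if it is a quotient of a module of finite length with relations in degrees at most $d$. Lemma~\ref{lem:profile} applies to such modules with $G=0$ and $e=0$.

For $v=\alpha d+\beta$ with $\alpha\ge0$ and $0\le\beta\le d$, put
\[
\pi_v(j)=\alpha(j+1)+\min\{j+1,\beta\}\qquad(0\le j\le d-1).
\]
This does not depend on the choice of $\alpha$ and $\beta$, and $\pi_v(j)\le\pi_v(d-1)=v$. We have
\begin{equation}\label{eq:ell}
\ell_d(v)=\binom{v+1}{2}+\sum_{j=0}^{d-2}\pi_v(j).
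\end{equation}
Indeed, both sides vanish for $v=0$. If $\beta<d$, then both increase by $(\alpha+1)d$ when $v$ increases by one.

The first lemma is a standard application of the Buchsbaum--Rim complex; compare \cite{CFN08}.

\begin{lemma}\label{lem:br}
If $B$ is $d$-Artinian and $B_u\ne0$, then $h_B(j)\ge u-j+1$ for $d-1\le j\le u$.
\end{lemma}

\begin{proof}
Put $s=h_B(j)$ and $C=(B^{[j+1]})_{\ge j}(j)$. The module $C$ has finite length, $s$ generators and linear relations, and $C_{u-j}\ne0$. Its presentation gives a surjection $\fO(-1)^a\to\fO^s$ on $\PP^r$, with kernel $\mathcal K$. The Buchsbaum--Rim complex \cite[Theorem~A2.10]{Eis95} is a resolution of $\mathcal K$ whose $i$th term, for $i\ge0$, is a sum of copies of $\fO(-s-1-i)$. Hence $H^1(\mathcal K(s))=0$, so $C_s=0$. Thus $u-j<s$.
\end{proof}

\begin{proposition}\label{prop:length}
Let $B$ be $d$-Artinian with $B_u\ne0$, and suppose that $v=u-d+2\ge1$. Then
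\[
\sum_{j\le u-c}h_B(j)\ge\ell_d(v)-c^2\qquad(0\le c\le v).
\]
In particular, $B$ has length at least $\ell_d(v)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. After passing to a quotient, we may also assume that the graded dual of $B$ is generated by one element of $B_u^*$. Write this dual as $R=S/J$, so that $h_R(i)=h_B(u-i)$. The sum to be estimated is
\begin{equation}\label{eq:twosums}
\sum_{i=c}^{v-1}h_R(i)+\sum_{j=0}^{d-2}h_B(j).
\end{equation}
By Lemma~\ref{lem:br}, we have $h_R(i)\ge i+1$ for $0\le i\le v-1$.

Suppose first that $h_R(1)\le2$. Then $B$ is a module over a polynomial ring in two variables. For that ring, $\pi_v$ is the restriction of $H_{\alpha,(1^\beta)}$. Since $h_B(d-1)\ge v$, Theorem~\ref{thm:mg}(b) gives $h_B(j)\ge\pi_v(j)$ for $j\le d-1$. By \eqref{eq:ell}, the sum \eqref{eq:twosums} is at least $\ell_d(v)-\binom{c+1}{2}$, as required.

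Now suppose that $h_R(1)\ge3$. We claim that
\begin{equation}\label{eq:double}
h_R(i)\ge\min\{2i+1,v\}\qquad(0\le i\le v-1).
\end{equation}
Suppose that this fails for some $i$. Since $h_R(v-1)\ge v$, the function $h_R$ increases at some later step before degree $v$. Moving to the first such step, we may assume that $i\le v-2$, $h_R(i)\le2i$ and $h_R(i+1)>h_R(i)$. Write $h_R(i)=i+1+s$ with $0\le s<i$. Theorem~\ref{thm:mg}(a) and Corollary~\ref{cor:gotz}, applied with $\lambda=(2,1^s)$, show that $R^{[i]}$ has Hilbert function $j+1+s$ for $j\ge i$. Hence $J_{\le i}$ is contained in the ideal of a line.

As $h_R(1)\ge3$, that ideal contains a linear form $f$ that is nonzero in $R$. We get $h_{R/fR}(i)\ge i+1$. The submodule $fR$ is dual to a quotient of $B$ that is nonzero in degree $u-1$, so Lemma~\ref{lem:br} gives $\dim(fR)_i\ge i$. Therefore $h_R(i)\ge2i+1$. This contradiction proves \eqref{eq:double}.

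By \eqref{eq:double}, the first sum in \eqref{eq:twosums} is at least
\[
\sum_{i=0}^{v-1}\min\{2i+1,v\}-c^2=\binom{v+1}{2}+\Bigl\lfloor\frac{(v-1)^2}{4}\Bigr\rfloor-c^2 .
\]
For $j\le d-2$, Lemma~\ref{lem:profile} gives $h_B(j)\ge\min\{j+1,v\}$. If $v\le d$, this minimum equals $\pi_v(j)$, and we are done. If $v>d$, it falls short of $\pi_v(j)$ by $\pi_{v-d}(j)\le v-d$. The total shortfall is then at most $(d-1)(v-d)\le\lfloor(v-1)^2/4\rfloor$, and the result again follows from \eqref{eq:ell}.
\end{proof}

\section{Persistence for finite modules}\label{sec:finite}

\begin{paragraf}\label{setup}
In this section, $Q$ is a module with relations in degrees at most $d$, where $1\le d\le t$, and $w=t-d+2$. From \eqref{eq:ell} and the definition of $\ell_d$ we obtain
\begin{equation}\label{eq:ellbounds}
\ell_d(w)\le\sum_{j=0}^t\min\{j+1,w\}\le\binom{t+2}{2},
\qquad
\ell_d(w+1)-\ell_d(w)\ge w+1 .
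\end{equation}
\end{paragraf}

We first treat the case where some linear form is bijective in degree $t$.

\begin{proposition}\label{prop:commute}
Let $A$ be a local ring with infinite residue field $k$. Suppose that $Q_t$ is free of rank $n\le\ell_d(w)$, and that a linear form $x$ induces a bijection $Q_t\to Q_{t+1}$. Then $x\colon Q_u\to Q_{u+1}$ is bijective for all $u\ge t$.
\end{proposition}

\begin{proof}
We may assume that $n\ge1$, so that $x$ is part of a basis of $S_1$. Put $W=Q_t$. For $y\in S_1$, let $X_y$ be the endomorphism $x^{-1}y$ of $W$; thus $X_x=1$. For $\nu\in Q_{t-1}$ we have $X_yX_z(x\nu)=x^{-1}(yz\nu)$. Hence every commutator $[X_y,X_z]$ vanishes on $xQ_{t-1}$.

It suffices to show that the $X_y$ commute. Indeed, the $S$-module $M_{\ge t}$ is generated by $M_t$, subject to the relations $y\cdot(z\nu)=z\cdot(y\nu)$ for $\nu\in M_{t-1}$ and $y,z\in S_1$. So if the $X_y$ commute, the rule $f\mu\mapsto f(X)\bar\mu$, for $f\in S_{u-t}$ and $\mu\in M_t$, defines a map $M_u\to W$. This map kills $N_u=S_{u-t}N_t$. It induces a left inverse to $x^{u-t}\colon W\to Q_u$, and the latter map is surjective because $Q_{t+1}=xQ_t$.

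For $j\le t$, let $W_j$ be the image of $x^{t-j}Q_j$ in $W\otimes k$. Then $X_yW_j\subseteq W_{j+1}$ for $j<t$, and
\[
B=\bigoplus_{j=0}^tW_j/W_{j-1}
\]
is a quotient of $(Q/xQ)\otimes k$. Thus $B$ is $d$-Artinian of length $n$. If $B_t=0$, then $xQ_{t-1}=W$ by Nakayama's lemma, and we are done.

Otherwise, choose $0\ne\bar\varphi\in B_t^*$. By Proposition~\ref{prop:length}, the dual of the module generated by $\bar\varphi$ has length at least $\ell_d(w)\ge n$. Hence $\bar\varphi$ generates the whole graded dual $R$ of $B$, which we grade with $\bar\varphi$ in degree zero. In particular, $\dim B_t=1$. So $xQ_{t-1}$ contains the kernel of a surjection $\varphi\colon W\to A$ lifting $\bar\varphi$, and each commutator has the form $\xi\varphi$ for some $\xi\in W$. For $s\le t$, the reduction of $\varphi X_{y_1}\cdots X_{y_s}$ vanishes on $W_{t-s-1}$ and induces the element $y_1\cdots y_s\bar\varphi$ of $R_s$.

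Choose a basis $x,y_1,\dots,y_r$ of $S_1$ such that any $\min\{3,\dim R_1\}$ of the elements $y_i\bar\varphi$ are linearly independent. Write $X_i=X_{y_i}$ and $[X_i,X_j]=\xi_{ij}\varphi$.

Suppose that $\dim R_1\ge3$. For distinct $i,j,l$, the functionals $\varphi,\varphi X_i,\varphi X_j,\varphi X_l$ are part of a basis of $W^*$. The Jacobi identity reads
\[
(X_i\xi_{jl}+X_j\xi_{li}+X_l\xi_{ij})\varphi
=\xi_{jl}\,\varphi X_i+\xi_{li}\,\varphi X_j+\xi_{ij}\,\varphi X_l .
\]
Comparing coefficients gives $\xi_{ij}=0$.

Suppose that $\dim R_1\le2$, and fix $i\ne j$. The monomials in $y_i$ and $y_j$, applied to $\bar\varphi$, span $R$. By Nakayama's lemma, the functionals $\varphi X_i^\alpha X_j^\beta$ generate $W^*$. Over $A[[a,b]]$, put $Y=1-aX_i$ and $Z=1-bX_j$. Then $YZ=ZY+ab\,\xi_{ij}\varphi$, so
\[
\det(YZ)=\det(ZY)\bigl(1+ab\,\varphi Y^{-1}Z^{-1}\xi_{ij}\bigr).
\]
The two determinants are equal and invertible. Hence $\varphi Y^{-1}Z^{-1}\xi_{ij}=0$. Expanding in $a$ and $b$ gives $\varphi X_i^\alpha X_j^\beta\xi_{ij}=0$ for all $\alpha,\beta$, and so $\xi_{ij}=0$.
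\end{proof}

\begin{lemma}\label{lem:decrease}
Let $B$ be a $d$-Artinian module over an infinite field. If $j\ge d$ and $1\le h_B(j)\le2j$, then $h_B(j+1)<h_B(j)$. Consequently, if $c=h_B(t+1)\ge1$, then
\[
h_B(j)\ge\min\{2j+1,\ c+t+1-j\}\qquad(d\le j\le t).
\]
\end{lemma}

\begin{proof}
The second assertion follows from the first by descending induction. For the first, we may replace $B$ by $B^{[j]}$. Let $y$ be a general linear form. Theorem~\ref{thm:mg}(a), with $\lambda=(2,1^{j-1})$, gives $h_{B/yB}(j)\le1$. Lemma~\ref{lem:profile} then forces $(B/yB)_{j+1}=0$. If $h_B(j+1)\ge h_B(j)$, then $y\colon B_j\to B_{j+1}$ is bijective. Since $2j\le\ell_j(2)$, Proposition~\ref{prop:commute} shows that $B$ has infinite length, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lefschetz}
Let $A$ be an infinite field, and suppose that $Q$ has finite support. If $h_Q(t)\le h_Q(t+1)$ and $h_Q(t)\le\ell_d(w)$, then a general linear form induces a bijection $Q_t\to Q_{t+1}$.
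\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:stable} with $\gamma=0$, and write $h=h_{Q'}$ and $b=h_B$. The module $Q/xQ$ has finite length, so $B$ is $d$-Artinian. It suffices to prove that $c=b(t+1)$ is zero. We assume that $c\ge1$ and contradict the inequality $h(t)\le\ell_d(w)$.

By \eqref{eq:ellbounds}, we have $h(t)\le H_{0,\lambda}(t)$, where $\lambda=(2^w)$ if $w\le t$ and $\lambda=(3)$ if $w=t+1$. Theorem~\ref{thm:mg}(a) gives $b(t)\le w\le2t$. Thus, by Lemma~\ref{lem:decrease},
\[
c\le w-1=t-d+1.
\]

\emph{Case 1: $2c\le t+3$.} Let $1\le i<c$ and $j=t+1-i$. Then $j>d$ and $c+i\le2c-1\le2j+1$. Lemma~\ref{lem:decrease} gives $b(j)\ge c+i$, so $\Delta h(j)\ge2i$ by Proposition~\ref{prop:stable}(b). For $j\le t+1-c$, the same proposition gives $\Delta h(j)\ge b(j)$. Using Proposition~\ref{prop:length} with $u=t+1$, and then \eqref{eq:ellbounds}, we obtain
\[
h(t)\ge\bigl(\ell_d(w+1)-c^2\bigr)+c(c-1)=\ell_d(w+1)-c>\ell_d(w).
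\]

\emph{Case 2: $2c\ge t+4$.} Then $t\ge2d+2$, so $j_0=\lfloor t/2\rfloor+1$ lies between $d$ and $t$. Lemma~\ref{lem:decrease} gives $b(j_0)\ge2j_0$, with strict inequality if $t$ is odd. Let $j\le t$ be the largest integer with $b(j)\ge2j$, and put $i=t+1-j$. Then $j\ge j_0$, so $i\le j$ and $i<c$.

For $1\le i'<i$, the maximality of $j$ and Lemma~\ref{lem:decrease} give $b(t+1-i')\ge c+i'$. Hence $\Delta h(t+1-i')\ge2i'$. Next, apply Theorem~\ref{thm:mg}(b) with $\lambda=(3,2^{j-1})$ and with $\lambda=(3,3)$. It shows that $h(j)\ge(j+1)^2-\varepsilon$, where $\varepsilon=1$ if $b(j)=2j$ and $\varepsilon=0$ otherwise. Therefore
\[
h(t)\ge(j+1)^2-\varepsilon+i(i-1)=\binom{t+2}{2}+\binom{j-i+2}{2}-\varepsilon .
\]
If $j>i$, the last binomial coefficient is at least $3$. If $j=i$, then $t$ is odd and $j=j_0$, so $\varepsilon=0$. In both cases $h(t)>\binom{t+2}{2}\ge\ell_d(w)$.
\end{proof}

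We can now compare the Fitting ideals of the graded components.

\begin{theorem}\label{thm:fitting}
Let $A$ be any ring, and let $Q$ be as in \ref{setup}. Suppose that the fibers of $Q$ have finite support and that $Q_t$ is locally free of rank $n$, where $1\le n\le\ell_d(w)$. Then, for all $u>t$,
\[
\Fitt_n(Q_u)=A\qquad\text{and}\qquad\Fitt_{n-1}(Q_u)=\Fitt_{n-1}(Q_{t+1}).
\]
\end{theorem}

\begin{proof}
Fitting ideals commute with base change. We may therefore assume that $(A,\mathfrak m)$ is local. After the faithfully flat extension $A\to A[\tau]_{\mathfrak mA[\tau]}$, we may assume that its residue field $k$ is infinite.

Apply Proposition~\ref{prop:lefschetz} successively in degrees $t,t+1,\dots$. It shows that the Hilbert function $h$ of $Q\otimes k$ is nonincreasing from degree $t$ on. This gives $\Fitt_n(Q_u)=A$. If $h(t+1)<n$, it also gives $\Fitt_{n-1}(Q_u)=A$ for all $u>t$.

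Suppose that $h(t+1)=n$. By Proposition~\ref{prop:lefschetz} and Nakayama's lemma, some linear form $x$ maps $Q_t$ onto $Q_{t+1}$. Then $x^{u-t}\colon Q_t\cong A^n\to Q_u$ is surjective. The ideal $I_u=\Fitt_{n-1}(Q_u)$ is generated by the coordinates of the elements of its kernel, so $I_{t+1}\subseteq I_u$. Over the local ring $A/I_{t+1}$, the map $x\colon Q_t\to Q_{t+1}$ becomes bijective. Proposition~\ref{prop:commute} now gives $I_u\subseteq I_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
The case $n=0$ is trivial. Assume (i). Theorem~\ref{thm:mg}(a), applied in degrees $j\ge t+1$ with $\lambda=(1^n)$, shows that the geometric fibers have bounded Hilbert function. Moreover, $n\le t+1\le dw\le\ell_d(w)$. So (i) implies (ii).

Under (ii), Theorem~\ref{thm:fitting} gives $\Fitt_n(Q_u)=A$ and $\Fitt_{n-1}(Q_u)=0$ for all $u>t$. This means that $Q_u$ is locally free of rank $n$. Optimality is shown in the next two examples.
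\end{proof}

\begin{example}\label{ex:sharp}
Let $A$ be an algebra over a field $k$, and let $S=A[x,y,z]$. Write $w=\alpha d+\beta$ with $1\le\beta\le d$, and put $p=\alpha+1$. Let $E$ be the quotient of $S^p$ by
\[
\rho_0=y^\beta\mathbf e_1,\qquad\rho_i=x^d\mathbf e_i-y^d\mathbf e_{i+1}\quad(1\le i\le p),
\]
where $\mathbf e_{p+1}=0$. The syzygies of these elements are generated by
\[
x^{dp}\rho_0=\sum_{i=1}^py^{\beta+d(i-1)}x^{d(p-i)}\rho_i,
\]
which has degree $dp+\beta=t+2$. From this resolution, $E/zE$ has Hilbert function $\pi_w(j)$ for $j\le d-1$ and $(t+1-j)_+$ for $j\ge d-1$. By \eqref{eq:ell}, the component $E_u$ is free of rank $\ell_d(w)$ for $u\ge t$.

Let $T=S/(y,z)$ and $\epsilon\in A$. Let $Q$ be the quotient of $S^p\oplus T$ by $(\rho_0,-\epsilon x^\beta)$ and by the $(\rho_i,0)$ for $i\ge1$. It has finite support and relations in degrees at most $d$, and there is an exact sequence
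\[
0\longrightarrow T/\epsilon x^{t+2}T\longrightarrow Q\longrightarrow E\longrightarrow0 .
\]
Thus $Q_t$ and $Q_{t+1}$ are free of rank $n=\ell_d(w)+1$, whereas $Q_u\cong A^{n-1}\oplus A/(\epsilon)$ for $u\ge t+2$.

For $\epsilon=1$, the rank drops. For $A=k[\epsilon]/(\epsilon^2)$, flatness fails even though the fiber has Hilbert function $n$ in all degrees $u\ge t$. Adding copies of $T$ gives counterexamples for every $n>\ell_d(w)$.
\end{example}

\begin{example}\label{ex:line}
Let $A=k$, and let $C$ be the module $E/zE$ of Example~\ref{ex:sharp} for $d=1$. It has linear relations and $h_C(j)=(t+1-j)_+$. The module $S/(z)\oplus C$ has dimensions $t+2$, $t+2$, $t+3$ in degrees $t$, $t+1$, $t+2$. So the bound in Theorem~\ref{thm:a}(i) is optimal for every $d$.
\end{example}

\begin{remark}
When $w<d$, the bound in Theorem~\ref{thm:a}(ii) is optimal even for ideals. The algebra $k[x,y,z]/(x^d,y^{w+1},y^wz)$ has dimension $dw+1$ in degrees $t$ and $t+1$, and dimension $dw$ in all higher degrees.
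\end{remark}

\section{Persistence for arbitrary Hilbert polynomials}

\begin{paragraf}\label{setup2}
Let $r\ge2$, and let $P$, $q$, $\lambda$, $e$ and $m$ be as in the introduction. Assume that $e<d\le t$, and put $D=d-e$ and $w=t-d+2$. Let $H^\circ=H_{q,(\lambda_1,\dots,\lambda_e)}$, so that $P(j)=H^\circ(j)+m$ for $j\ge e$. The function $G=\Delta H^\circ$ equals $H_{q,\mu}$ in one variable fewer, where $\mu=(\lambda_1-1,\dots,\lambda_e-1)$.
\end{paragraf}

\begin{proposition}\label{prop:general}
Let $Q$ be a module over an infinite field, with relations in degrees at most $d$, such that $h_Q-P$ is bounded above. Suppose that $h_Q$ agrees with $P$ in degrees $t$ and $t+1$, and that $m<Dw$. Then $h_Q(u)=P(u)$ for all $u\ge t$, and $Q$ is $(t-1)$-regular.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:stable} with $\gamma=G(t+1)$. Put $h=h_{Q'}$ and $b=h_B-G$, so that $c=b(t+1)$. In large degrees, $h_{Q/xQ}=\Delta h_Q\le G$. Hence Lemma~\ref{lem:profile} applies to $B$. We also have
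\begin{equation}\label{eq:budget}
\sum_{j=0}^t\bigl(\Delta h(j)-G(j)\bigr)=h(t)-H^\circ(t)\le m<Dw .
\end{equation}

Let $H=H_{q,(\lambda_1,\dots,\lambda_e,2^w)}$. Since $t-e+1=D+w-1\ge w$, we have
\[
H(t)=H^\circ(t)+Dw+\binom w2,\qquad\Delta H(t)=G(t)+w .
\]
Theorem~\ref{thm:mg}(b) therefore gives $b(t)<w$. If $c\ge1$, Lemma~\ref{lem:profile} gives $b(t)\ge\min\{w,c+1\}$. So $c<w$, and $c\ge1$ implies $b(t)\ge1$.

Suppose that $b(t)\ge1$. Let $0\le j\le t$ and $i=t+1-j$. If $i\ge c$, then Proposition~\ref{prop:stable}(b) and Lemma~\ref{lem:profile} with $u=t$ give
\[
\Delta h(j)-G(j)\ge b(j)\ge\min\{(j-e+1)_+,\ i,\ w\}.
\]
If $i<c$, then Lemma~\ref{lem:profile} with $u=t+1$ gives $b(j)\ge\min\{D+w-i,\ c\}$, and hence
\[
\Delta h(j)-G(j)\ge b(j)-(c-i)\ge\min\{D+w-c,\ i\}\ge\min\{D,i\}.
\]
In either case, $\Delta h(j)-G(j)\ge\min\{(j-e+1)_+,i,D,w\}$. This minimum is the dimension of $k[y,z]/(y^D,z^w)$ in degree $j-e$. Its sum over $j$ is $Dw$, which contradicts \eqref{eq:budget}.

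Thus $b(t)\le0$ and $c=0$. Theorem~\ref{thm:mg}(b) then gives $b(t)=0$. By Proposition~\ref{prop:stable}(a), the form $x$ is injective on $Q_t$, and $h_{Q/xQ}$ agrees with $G$ in degrees $t$ and $t+1$. The result follows by applying Corollary~\ref{cor:gotz} to $Q/xQ$, and then Lemma~\ref{lem:bs}.
\end{proof}

The passage from regularity to flatness is Gotzmann's argument; see \cite{Got78} and \cite[Section~5]{Del16}. It needs no noetherian hypothesis.

\begin{lemma}\label{lem:flat}
Let $A$ be a local ring with residue field $k$, and let $Q=M/N$ have relations in degrees at most $t$. If $Q_t$ and $Q_{t+1}$ are free and $Q\otimes k$ is $(t-1)$-regular, then $Q_u$ is free for all $u\ge t$.
\end{lemma}

\begin{proof}
The modules $N_t$ and $N_{t+1}$ are free direct summands of $M_t$ and $M_{t+1}$. Hence $Z=\ker(S_1\otimes N_t\to N_{t+1})$ is free of finite rank, and its formation commutes with reduction to $k$. For $u>t$, consider the complex of finite free modules
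\[
S_{u-t-1}\otimes Z\longrightarrow S_{u-t}\otimes N_t\longrightarrow M_u .
\]
The cokernel of the last map is $Q_u$. The image of $N$ in $M\otimes k$ is $t$-regular, so its truncation in degrees at least $t$ has linear syzygies. The complex therefore becomes exact in the middle after tensoring with $k$.

Lift a basis of the image of the first map over $k$ to elements of its image over $A$, and extend these to a basis of the middle term. The lifted elements map to zero in $M_u$. The other basis elements have linearly independent images in $M_u\otimes k$. So $N_u$ is a direct summand of $M_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Under (ii), we have $d>e$. Proposition~\ref{prop:general} applies to the geometric fibers, and Lemma~\ref{lem:flat} applies to the localizations of $Q$. Thus $Q_u$ is finitely generated and flat of constant rank $P(u)$, and so it is locally free.

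Under (i), we may take $d=t$. Since $t+1\ge g$, Theorem~\ref{thm:mg}(a) bounds the Hilbert functions of the fibers by $P$ in all degrees $u\ge t+1$. Moreover, $2(t-e)\ge2m-2>m$. So (ii) holds.
\end{proof}

For the examples, put $\lambda_0=r$, $f_0=1$ and $f_i=x_{\lambda_1}\cdots x_{\lambda_i}$, and let
\[
L=\sum_{i=1}^ef_{i-1}\cdot(x_{\lambda_i+1},\dots,x_r).
\]
The monomials outside $L$ are partitioned into those of $f_{i-1}k[x_0,\dots,x_{\lambda_i-1}]$, for $1\le i\le e$, and those of $f_ek[x_0,\dots,x_{\lambda_e}]$. The first $e$ sets, together with $S^q$, account for $H^\circ$.

\begin{example}
Let $m\ge3$ and $t=g-2$, and let $C$ be as in Example~\ref{ex:line}. The module
\[
S^q\oplus S/\bigl(L+f_e\cdot(x_2,\dots,x_r)\bigr)\oplus C
\]
has relations in degrees at most $e+1\le t$. Its dimensions in degrees $t$, $t+1$, $t+2$ are $P(t)$, $P(t+1)$, $P(t+2)+1$. So the bound in Theorem~\ref{thm:b}(i) is optimal for every $P$ with $m\ge3$.

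The hypothesis $m\ge3$ cannot be weakened. Take $q=0$ and $t=2=g-1$. Each of the following complete intersections agrees with $P$ in degrees $2$ and $3$, but not in degree $4$.
\[
\begin{array}{l|c|c|c}
&\lambda&h(2),\,h(3),\,h(4)&P(4)\\ \hline
\text{two quadrics in }\PP^3&(3,1,1)&8,\ 12,\ 16&17\\
\text{three quadrics in }\PP^6&(6,3,1)&25,\ 63,\ 129&137\\
\text{two quadrics in }\PP^4&(4,2,2)&13,\ 25,\ 41&42
\end{array}
\]
\end{example}

\begin{example}
Assume that $w\le D$, and let $A=k[\epsilon]/(\epsilon^2)$. Put
\[
I=L+f_e\cdot(x_1^D,x_3,\dots,x_r),\qquad f=f_ex_2^w .
\]
Then $(I:f)=(x_1^D,x_3,\dots,x_r)$, and $S^q\oplus S/(I,f)$ has rank $H^\circ(u)+Dw$ in all degrees $u\ge t$. Choose a module $Y$ and an element $\theta\in Y_{e+w}$ in one of two ways:
\begin{enumerate}[\upshape(a)]
\item $Y=S/I\oplus S/(x_0,x_2,\dots,x_r)$, and $\theta=x_1^{e+w}$ in the second summand;
\item if $e\ge1$ and $\lambda_e=2$, then $Y=S/I$ and $\theta=f_{e-1}x_1^{w+1}$.
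\end{enumerate}
We regard $f$ as an element of the summand $S/I$. In both cases $x_3,\dots,x_r$ kill $\theta$, and $x_1^D\theta$ is nonzero in $(Y/Sf)\otimes k$.

The module $Q=S^q\oplus Y/S(f-\epsilon\theta)$ has relations in degrees at most $d$. From degree $t$ on, the Hilbert function of its fiber is $H^\circ+Dw+1$ in case (a) and $H^\circ+Dw$ in case (b). Multiplication by $f-\epsilon\theta$ maps $S/(x_3,\dots,x_r)$ to $Y$. On the components of degree less than $D$, this map is injective modulo $\epsilon$. Hence $Q_u$ is free for $u\le e+w+D-1=t+1$. However, $\epsilon x_1^D\theta=0$ in $Q_{t+2}$, so $Q_{t+2}$ is not free.

We may add further points as direct summands. Thus the conclusion of Theorem~\ref{thm:b}(ii) fails for every $P$ with $m>Dw$, and also for $m=Dw$ when $\lambda_e=2$.
\end{example}

\section{The Quot scheme of points}

We apply the results of Section~\ref{sec:finite} with $t=d$, using that $2d\le\ell_d(2)$. Write $\Quot^n$ for $\Quot^n(\fO^{\oplus p}_{\PP^r_A})$. For a family $\mathcal F$ in $\Quot^n$ over an affine base, the module $H^0(\mathcal F(u))$ is locally free of rank $n$ and commutes with base change, because $\mathcal F$ is flat with finite support.

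\begin{proof}[Proof of Theorem~\ref{thm:c}]
First consider an exact sequence $0\to\mathcal K\to\fO^{\oplus p}\to\mathcal F\to0$ over an algebraically closed field, where $\mathcal F$ has length $n$ and $\mathcal K(d)$ is globally generated. The module $Q=M/S\cdot H^0(\mathcal K(d))$ has Hilbert polynomial $n$, and $h_Q(d)\le n$. By Proposition~\ref{prop:lefschetz}, its Hilbert function is nonincreasing from degree $d$ on. Hence $h_Q(d)=n$, and $M_d\to H^0(\mathcal F(d))$ is surjective.

This surjectivity is an open condition on $\Quot^n$. Where it holds, $H^0(\mathcal K(d))$ is locally free and commutes with base change, so the global generation of $\mathcal K(d)$ is a further open condition. The locus in the theorem is therefore an open subscheme $\Quot^n_d$, and the surjection defines a morphism $\Quot^n_d\to\Gr$.

Let $\mathcal F$ be a family in $\Quot^n_d$ over a noetherian affine base, and let $Q$ be the pullback of $\mathcal E$. By Nakayama's lemma, $H^0(\mathcal K(d))$ generates $\mathcal K(d)$, so $\widetilde Q=\mathcal F$. Thus the morphism lands in $U$, and $Q_u$ is locally free of rank $n$ for large $u$. Theorem~\ref{thm:fitting} gives $\Fitt_{n-1}(Q_{d+1})=0$. Hence the morphism factors through $U\cap V(\Fitt_{n-1}(\mathcal E_{d+1}))$.

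Conversely, consider a point of this scheme with values in a noetherian affine scheme, and let $Q$ be the pullback of $\mathcal E$. By Theorem~\ref{thm:fitting}, the module $Q_u$ is locally free of rank $n$ for all $u\ge d$. So $\mathcal F=\widetilde Q$ is a family in $\Quot^n$. On each geometric fiber, Propositions~\ref{prop:lefschetz} and~\ref{prop:commute} give a linear form that is bijective in all degrees $u\ge d$. Thus $Q_d\to H^0(\mathcal F(d))$ is injective on the fibers, and so it is an isomorphism. It follows that $\mathcal F$ lies in $\Quot^n_d$ and that the two constructions are mutually inverse.
\end{proof}

\begin{remark}
If $n\le d$, then $U=\Gr$ by Theorem~\ref{thm:mg}(a), and every kernel is $d$-regular by \cite{Del16}. Theorem~\ref{thm:c} then reduces to the description of the whole Quot scheme in \cite{Sae14}. For $d\ge2$ and $n=2d+1$, Example~\ref{ex:sharp} gives a point of $U\cap V(\Fitt_{n-1}(\mathcal E_{d+1}))$ over the dual numbers whose associated sheaf is not flat. So the bound $n\le2d$ is optimal for $d\ge2$.
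\end{remark}

\begin{thebibliography}{ABRS15}

\bibitem[ABRS15]{ABRS15} M.~Albert, C.~Bertone, M.~Roggero and W.~M. Seiler, \emph{Computing Quot schemes via marked bases over quasi-stable modules}, arXiv:1511.03547.

\bibitem[ABM09]{ABM09} M.~Alonso, J.~Brachat and B.~Mourrain, \emph{The Hilbert scheme of points and its link with border basis}, arXiv:0911.3503.

\bibitem[BBR11]{BBR11} E.~Ballico, C.~Bertone and M.~Roggero, \emph{The locus of points of the Hilbert scheme with bounded regularity}, arXiv:1111.2007.

\bibitem[BS87]{BS87} D.~Bayer and M.~Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. \textbf{87} (1987).

\bibitem[BGM94]{BGM94} A.~Bigatti, A.~V. Geramita and J.~C. Migliore, \emph{Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. \textbf{346} (1994), 203--235.

\bibitem[CFN08]{CFN08} M.~Chardin, A.~L. Fall and U.~Nagel, \emph{Bounds for the Castelnuovo--Mumford regularity of modules}, Math. Z. \textbf{258} (2008).

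\bibitem[CM14]{CM14} L.~Chiantini and J.~Migliore, \emph{Almost maximal growth of the Hilbert function}, arXiv:1403.1409.

\bibitem[Del15]{Del15} R.~Dellaca, \emph{Hilbert polynomials and module generating degrees}, arXiv:1511.07859.

\bibitem[Del16]{Del16} R.~Dellaca, \emph{Gotzmann regularity for globally generated coherent sheaves}, J. Pure Appl. Algebra \textbf{220} (2016); arXiv:1410.8612.

\bibitem[Eis95]{Eis95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[EGH96]{EGH96} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996).

\bibitem[Gas97]{Gas97} V.~Gasharov, \emph{Extremal properties of Hilbert functions}, Illinois J. Math. \textbf{41} (1997).

\bibitem[Got78]{Got78} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978).

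\bibitem[Gre15]{Gre15} O.~Greco, \emph{Green's hyperplane restriction theorem: an extension to modules}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1403.4862.

\bibitem[Gre89]{Gre89} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in Algebraic curves and projective geometry, Lecture Notes in Math. 1389, Springer, 1989.

\bibitem[Hul95]{Hul95} H.~Hulett, \emph{A generalization of Macaulay's theorem}, Comm. Algebra \textbf{23} (1995).

\bibitem[Kin94]{Kin94} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[Nak99]{Nak99} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

\bibitem[Par96]{Par96} K.~Pardue, \emph{Deformation classes of graded modules and maximal Betti numbers}, Illinois J. Math. \textbf{40} (1996).

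\bibitem[S\ae14]{Sae14} G.~S\ae d\'en St\aa hl, \emph{Gotzmann's persistence theorem for finite modules}, arXiv:1411.7940.

\bibitem[She07]{She07} M.~Sherman, \emph{A local version of Gotzmann's persistence}, arXiv:0710.0186.

\bibitem[Skj14]{Skj14} R.~M. Skjelnes, \emph{Quot schemes in Grassmannians}, arXiv:1405.3778.

\bibitem[SSS26]{SSS26} R.~Skjelnes, G.~G. Smith and M.~Stillman, \emph{Classifying smooth Quot schemes}, arXiv:2608.14424.

\end{thebibliography}

\end{document}
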